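\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bbA}{\mathbb{A}}\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbH}{\mathbb{H}}\newcommand{\bbJ}{\mathbb{J}}
\newcommand{\bbK}{\mathbb{K}}\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbW}{\mathbb{W}}\newcommand{\bbX}{\mathbb{X}}
\newcommand{\bbY}{\mathbb{Y}}\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bfC}{\mathbf{C}}\newcommand{\bfD}{\mathbf{D}}
\newcommand{\bfE}{\mathbf{E}}\newcommand{\bfH}{\mathbf{H}}
\newcommand{\bfI}{\mathbf{I}}\newcommand{\bfK}{\mathbf{K}}
\newcommand{\bfO}{\mathbf{O}}\newcommand{\bfP}{\mathbf{P}}
\newcommand{\cI}{\mathcal{I}}\newcommand{\cJ}{\mathcal{J}}
\newcommand{\nFold}{\mathbf{nFoldCat}}
\newcommand{\nCat}{n\text{-}\mathbf{Cat}}
\newcommand{\oCat}{\omega\text{-}\mathbf{Cat}}
\newcommand{\Cyl}{\mathrm{Cyl}}\newcommand{\ev}{\mathrm{ev}}
\newcommand{\un}{\underline{n}}
\newcommand{\co}{\colon}

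\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{examp}[thm]{Example}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title[The Canonical Model Structure on {\bf nFoldCat}]{The Canonical Model Structure on the Category of Small $n$-Fold Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\le\omega$ we construct a model structure on the category of small strict $n$-fold categories in which every object is fibrant and the acyclic fibrations are the maps that lift cubes with prescribed boundary, uniquely in the top dimension. These two properties determine it, and its weak equivalences give a notion of equivalence of $n$-fold categories that treats all directions alike. The known cases were $n=1$, the categorical structure, and $n=2$, Campbell's gregarious structure. We then prove that the cubical nerve is a right Quillen functor which embeds the folk homotopy theory of strict $n$-categories fully faithfully into that of $n$-fold categories. For finite $n$ we describe its image.
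\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Strict higher categories have a homotopy theory of their own. Equivalences of categories are the weak equivalences of the categorical model structure on $\mathbf{Cat}$ \cite{JT}, and biequivalences are those of Lack's model structure on 2-categories \cite{Lack1}, \cite{Lack2}. Lafont, M\'etayer, and Worytkiewicz \cite{LMW} extended both to the \emph{folk} model structure on strict $n$-categories, for all $n\le\omega$. In each case two requirements force the structure: every object is fibrant, and the acyclic fibrations are the maps that lift cells with prescribed boundary, uniquely in the top dimension.

Iterating internalization instead of enrichment leads to Ehresmann's $n$-fold categories \cite{Ehr}, which have $n$ independent kinds of morphisms. They contain the $n$-categories, and they underlie cubical $\omega$-categories \cite{ABS}, Loday's models of homotopy types \cite{Loday}, and Paoli's models of weak $n$-categories \cite{Paoli}. Fiore, Paoli, and Pronk \cite{FPP} proposed that model structures should play the same role for $n$-fold categories as for $n$-categories, and began this program with $n=2$. Their main structures, like that of \cite{MSV1}, single out one of the two directions. The Thomason structure of Fiore and Paoli \cite{FP} exists for every finite $n$, but it sees only the classifying space. The double categorical counterpart of the folk structure is Campbell's \emph{gregarious} model structure. Moser, Sarazola, and Verdugo \cite{MSV2} give a proof of its existence and show that its weak equivalences are the smallest class compatible with its acyclic fibrations. To our knowledge, no such structure was known for any $n\ge3$.

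Our main result, Theorem \ref{main}, constructs it for all $n\le\omega$. The cubes of an $n$-fold category with a given boundary are the objects of a multiple category in the remaining directions. A map is a weak equivalence when it is essentially surjective on all of these and faithful in the top dimension. Two $n$-fold categories are weakly equivalent exactly when they are joined by a span of acyclic fibrations, and every other model structure with the same acyclic fibrations is a localization of this one (Corollary \ref{minimal}). We therefore call it \emph{canonical}. It transfers to $n$-fold categories in any variety of algebras, for instance to Loday's cat$^n$-groups (Corollary \ref{algebras}).

The difficulty lies in pushouts. Already for double categories, a square in a pushout is an equivalence class of rectangular tilings, and the pushouts needed in \cite{FPP} are analyzed by induction on such tilings. We do not describe the cells of any pushout. Instead we prove that if a cofibration is a section of an acyclic fibration, then so is each of its pushouts (Theorem \ref{pushout}). The proof uses two different path constructions. One surrounds a cube by a collar in a $3\times\cdots\times3$ grid and gives the existence of lifts. The other is built from quintets by recursion on $n$ and gives their uniqueness.

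Our second result compares the two homotopy theories. Al-Agl, Brown, and Steiner \cite{ABS} proved that $\omega$-categories are the same as multiple categories with two additional structures, namely an identification of the directions with one another and a system of connections. Theorem \ref{ff} shows that nothing is lost up to homotopy when both structures are forgotten: the cubical nerve from $n$-categories to $n$-fold categories is right Quillen and homotopically fully faithful, for all $n\le\omega$. So the folk homotopy theory is a reflective localization of the canonical one. For finite $n$, membership in the image can be tested on one pair of adjacent directions at a time (Theorem \ref{image}). The comparison for $n=2$ is treated in \cite{MSV2}.

Several of our tools have precedents. Defining weak equivalences by lifting up to relative homotopy follows Isaev \cite{Isaev}. Carrying a deformation retraction through a pushout is the role of the immersions of \cite{LMW}, and our second path construction is a relative of the cylinders used there. The operations $\psi_i$ of Section \ref{sec:nerve} adapt the folding operations of \cite{ABS} to multiple categories without connections.

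Section \ref{sec:nfold} recalls $n$-fold categories and defines their equivalences. Section \ref{sec:model} proves a general existence criterion and applies it to obtain the canonical model structure. Section \ref{sec:nerve} expresses the cubical nerve through iterated quintet constructions, and Section \ref{sec:folk} uses this for the comparison with the folk structure. Section \ref{sec:appendix}, the Appendix, proves the pushout theorem, using only Section \ref{sec:nfold}.

\section{$n$-Fold Categories}\label{sec:nfold}

All higher categories and functors in this paper are small and strict. Composition of cells is written in diagrammatic order. It is convenient to allow any set $M$ of positive integers as the set of directions.

\begin{defn}
An \emph{$M$-fold category} $\bbX$ has a set $\bbX_S$ of \emph{cells of type $S$} for each finite $S\subseteq M$. For each $i\in S$ it has a category structure with objects $\bbX_{S\setminus i}$, morphisms $\bbX_S$, source and target $\partial_i^-,\partial_i^+$, identities $e_i$, and composition $\circ_i$. The operations in each direction are required to be functors for the category structures in all other directions. An \emph{$n$-fold category} is the case $M=\un=\{1,\dots,n\}$, and an \emph{$\omega$-fold category} is the case $M=\underline\omega=\{1,2,\dots\}$.
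\end{defn}

A $0$-fold category is a set, and a $2$-fold category is a double category. The $M$-fold categories form a locally finitely presentable category, denoted $\nFold$ when $M=\un$. Cells of type $\emptyset$ are \emph{objects}. If $M$ is finite, cells of type $M$ are \emph{top cells}. We write $e_T$ for the composite of the $e_i$ with $i\in T$. For a function $\epsilon\co T\to\{-,+\}$ we write $\partial_\epsilon$ for the composite of the $\partial_i^{\epsilon(i)}$.

For $M'\subseteq M$, the cells with type contained in $M'$ form an $M'$-fold category $\bbX|_{M'}$. This restriction functor preserves colimits: it has a right adjoint, which is chaotic in the missing directions. For finite $S$, we write $\bbX^{[S]}$ for the $(M\setminus S)$-fold category $T\mapsto\bbX_{S\cup T}$.

Let $\square^S$ be the free $M$-fold category on a cell $\xi$ of type $S$. Its cells are the iterated identities on the faces of $\xi$. Those on proper faces form its boundary $\partial\square^S$. An \emph{$S$-shell} in $\bbX$ is a map $b\co\partial\square^S\to\bbX$, that is, a family of cells $b_i^\pm\in\bbX_{S\setminus i}$ whose faces match like those of a cube. A \emph{filler} of $b$ is a cell with these faces. Fillers of the same shell are \emph{parallel}. In particular, any two objects are parallel.

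\begin{defn}\label{af}
A map $F\co\bbX\to\bbY$ is \emph{full} if, for every shell $b$ in $\bbX$, every filler of $Fb$ is the image of a filler of $b$. It is \emph{faithful} if parallel top cells with the same image are equal; this condition is vacuous for infinite $M$. An \emph{acyclic fibration} is a map that is full and faithful. A \emph{cofibration} is a map with the left lifting property with respect to the acyclic fibrations.
\end{defn}

Note that fullness includes surjectivity on objects. The acyclic fibrations are the maps with the right lifting property with respect to the set $\cI$ consisting of the inclusions $\partial\square^S\to\square^S$ and, if $M$ is finite, the fold map
\[
\nabla\co\square^M\amalg_{\partial\square^M}\square^M\longrightarrow\square^M.
\]
The domains of these maps are finite $\cI$-cell complexes. The inclusion of any union of faces into $\square^S$ is a cofibration, since the missing faces can be attached in order of dimension.

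\begin{defn}
For an $S$-shell $b$ in $\bbX$, let $\bbX(b)\subseteq\bbX^{[S]}$ be the $(M\setminus S)$-fold category with
\[
\bbX(b)_T=\{x\in\bbX_{S\cup T}\mid \partial_i^\pm x=e_Tb_i^\pm\text{ for all }i\in S\}.
\]
Its objects are the fillers of $b$. A multiple category $\bbK$ is \emph{contractible} if $\bbK\to1$ is an acyclic fibration. This means that every shell has a filler, which is unique in the top dimension.
\end{defn}

\begin{lem}\label{susp}
The functor $(\bbX,b)\mapsto\bbX(b)$ on $M$-fold categories under $\partial\square^S$ has a left adjoint $\Sigma^S$, which preserves cofibrations. If $\bbK$ is contractible, then $\Sigma^S\bbK\to\Sigma^S1=\square^S$ is an acyclic fibration.
\end{lem}

\begin{proof}
To form $\Sigma^S\bbK$, add to $\partial\square^S$ a cell of type $S\cup T$ for every element of $\bbK_T$. In a direction $i\in S$ this cell has faces $e_T\partial_i^\pm\xi$ and is composable only with identities. In the other directions use the operations of $\bbK$. The adjunction is immediate.

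A $T$-shell in $\bbX(b)$ determines an $(S\cup T)$-shell in $\bbX$ with the same fillers. So the right adjoint preserves acyclic fibrations, and $\Sigma^S$ preserves cofibrations. Finally, $\Sigma^S\bbK\to\square^S$ is an isomorphism over $\partial\square^S$, and lifting the cell $e_T\xi$ with prescribed boundary amounts to filling a $T$-shell in $\bbK$.
\end{proof}

\begin{defn}\label{equiv}
Two objects of a multiple category are \emph{equivalent} if both lie in the image of some map from a contractible multiple category with the same directions. A map $F\co\bbX\to\bbY$ is an \emph{equivalence} if it is faithful and, for every shell $b$ in $\bbX$, every object of $\bbY(Fb)$ is equivalent to the image of an object of $\bbX(b)$.
\end{defn}

\begin{examp}
Equivalent elements of a set are equal, and equivalent objects of a category are isomorphic. Equivalent objects of a double category are joined by a horizontal and a vertical equivalence which are companions. In a triple category there are three such morphisms. The equations for the three companionships hold only up to invertible cubes, and further cubes relate the companionships to each other.
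\end{examp}

\section{The Canonical Model Structure}\label{sec:model}

We first show that one property of pushouts suffices for a model structure with all objects fibrant. This is a variant of the criteria of Isaev \cite{Isaev}. We then apply it to $\nFold$.

\subsection{An Existence Criterion}

Let $\mathcal C$ be a locally finitely presentable category. Let $\cI$ be a set of maps between finitely presentable objects whose domains are $\cI$-cell complexes. In this subsection, cofibrations and acyclic fibrations are the two classes of the weak factorization system generated by $\cI$. Acyclic fibrations are closed under filtered colimits. We assume the following throughout the subsection.
\begin{itemize}
\item[(P)] If $i\co A\to B$ is a cofibration and $r\co B\to A$ is an acyclic fibration with $ri=1$, then for every map $A\to X$ the induced retraction $X\amalg_AB\to X$ is an acyclic fibration.
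\end{itemize}

\begin{defn}
Let $A\to B$ be a cofibration. Maps $u,v\co B\to X$ are \emph{homotopic relative to $A$}, written $u\simeq_Av$, if there are an acyclic fibration $C\to B$, two sections $\sigma_0,\sigma_1$ of it which agree on $A$, and a map $h\co C\to X$ with $h\sigma_0=u$ and $h\sigma_1=v$.

A map $f\co X\to Y$ \emph{lifts up to homotopy} against $A\to B$ if, for all $a\co A\to X$ and $y\co B\to Y$ with $y|_A=fa$, there is an extension $x\co B\to X$ of $a$ with $fx\simeq_Ay$. Let $\mathcal W$ be the class of maps that lift up to homotopy against every member of $\cI$.
\end{defn}

Factor the fold map as $B\amalg_AB\to\Cyl_A(B)\to B$, a relative $\cI$-cell complex followed by an acyclic fibration. By lifting, every homotopy can be realized with $C=\Cyl_A(B)$. In that case $\sigma_0$ and $\sigma_1$ are cofibrations. The relation $\simeq_A$ is reflexive, symmetric, and preserved by postcomposition. It is transitive because, by (P), two cylinders glued end to end map to $B$ by an acyclic fibration.

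\begin{lem}\label{cellular}
Every $f\co X\to Y$ in $\mathcal W$ lifts up to homotopy against every relative $\cI$-cell complex $A\to B$.
\end{lem}

\begin{proof}
Let $a$ and $y$ be given, and let $(B_\alpha)$ be a filtration starting at $A$ which attaches one cell at a time. We construct compatible acyclic fibrations $C_\alpha\to B_\alpha$, sections $\sigma_\alpha,\tau_\alpha$ agreeing on $A$ with $\sigma_\alpha$ a cofibration, and maps $h_\alpha\co C_\alpha\to Y$ and $x_\alpha\co B_\alpha\to X$ such that
\[
h_\alpha\sigma_\alpha=y|_{B_\alpha},\qquad h_\alpha\tau_\alpha=fx_\alpha.
\]
We start with $C_0=A$ and $x_0=a$.

Suppose $B_{\alpha+1}=B_\alpha\amalg_{A'}B'$ with $A'\to B'$ in $\cI$. Form $C'=B_{\alpha+1}\amalg_{B_\alpha}C_\alpha$ along $\sigma_\alpha$, and let $h'=(y,h_\alpha)\co C'\to Y$. By (P), $C'\to B_{\alpha+1}$ is an acyclic fibration, so $\tau_\alpha$ extends to a section $\tau'$ of it. Since $f\in\mathcal W$, there are an extension $x'\co B'\to X$ of $x_\alpha|_{A'}$ and a homotopy $\Cyl_{A'}(B')\to Y$ from $h'\tau'|_{B'}$ to $fx'$. Let $C_{\alpha+1}$ be obtained by gluing the first end of this cylinder to $C'$ along $\tau'|_{B'}$. By (P), it maps to $C'$, and hence to $B_{\alpha+1}$, by an acyclic fibration. Take for $\sigma_{\alpha+1}$ the inclusion of $B_{\alpha+1}$, and for $\tau_{\alpha+1}$ the map given by $\tau_\alpha$ and the second end of the cylinder. The homotopy and $x'$ define $h_{\alpha+1}$ and $x_{\alpha+1}$.

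At limit ordinals take colimits. The section $\sigma_\alpha$ remains a cofibration because each map $C'\to C_{\alpha+1}$ above is one.
\end{proof}

\begin{lem}\label{twothree}
The class $\mathcal W$ has the 2-out-of-3 property.
\end{lem}

\begin{proof}
Let $f\co X\to Y$ and $g\co Y\to Z$, and let $A\to B$ be in $\cI$. If $f,g\in\mathcal W$, then $gf\in\mathcal W$ by transitivity.

Suppose $g,gf\in\mathcal W$. Given a lifting problem $(a,y)$ for $f$, there is an extension $x$ of $a$ with $gfx\simeq_Agy$. Lemma \ref{cellular}, applied to $g$ and $B\amalg_AB\to\Cyl_A(B)$, gives $fx\simeq_Ay$.

Suppose $f,gf\in\mathcal W$, and let $a\co A\to Y$, $z\co B\to Z$ be a lifting problem for $g$. Put $C=\Cyl_\emptyset(A)$. Lemma \ref{cellular} gives $a'\co A\to X$ and $h\co C\to Y$ with $h\sigma_0=a$ and $h\sigma_1=fa'$. For $\nu=0,1$ form $D_\nu=B\amalg_AC$ along $\sigma_\nu$. By (P), both map to $B$ by acyclic fibrations. Choose sections $s\co B\to D_0$ and $w\co B\to D_1$ with $s|_A=\sigma_1$ and $w|_A=\sigma_0$.

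Let $k=(z,gh)\co D_0\to Z$. Since $ks$ extends $gfa'$, there are an extension $x\co B\to X$ of $a'$ and a homotopy $\Cyl_A(B)\to Z$ from $ks$ to $gfx$. Glue the first end of this cylinder to $D_0$ along $s$. The result $D$ maps to $B$ by an acyclic fibration, and the homotopy extends $k$ to $D$. The second end of the cylinder and the copy of $C$ define a map $\iota\co D_1\to D$ over $B$. It satisfies $k\iota=gm$, where $m=(fx,h)\co D_1\to Y$.

Now $mw$ extends $a$. The map $\iota w$ and the inclusion $B\to D_0\to D$ are sections of $D\to B$ that agree on $A$, and $k$ carries them to $gmw$ and $z$. So $gmw\simeq_Az$.
\end{proof}

\begin{thm}\label{criterion}
There is a cofibrantly generated model structure on $\mathcal C$ with weak equivalences $\mathcal W$, generating cofibrations $\cI$, and generating acyclic cofibrations
\[
\cJ=\{\sigma_0\co B\to\Cyl_A(B)\mid (A\to B)\in\cI\}.
\]
Every object is fibrant, and every relative $\cJ$-cell complex is a section of an acyclic fibration.
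\end{thm}

\begin{proof}
We check the hypotheses of the recognition theorem \cite[Theorem 2.1.19]{Hovey}. The class $\mathcal W$ contains the acyclic fibrations, is closed under retracts, and has the 2-out-of-3 property. The members of $\cJ$ are cofibrations.

By (P), each step of a relative $\cJ$-cell complex $X\to X'$ has a retraction that is an acyclic fibration. Composing these and passing to filtered colimits gives such a retraction $X'\to X$. Hence $X\to X'$ is in $\mathcal W$.

It remains to see that a map $p\in\mathcal W$ with the right lifting property with respect to $\cJ$ is an acyclic fibration. Given a lifting problem $(a,y)$ against a member of $\cI$, choose an extension $x$ of $a$ and a homotopy from $px$ to $y$. Lift the homotopy starting at $x$. Its other end solves the problem. Every object is fibrant because the members of $\cJ$ have retractions.
\end{proof}

\subsection{The Model Structure on $\nFold$}

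For each set $M$ of directions, choose a contractible $M$-fold category $\bbJ_M$ that is an $\cI$-cell complex relative to two objects $0$ and $1$.

\begin{thm}\label{main}
For every $0\le n\le\omega$ there is a cofibrantly generated model structure on $\nFold$ with the following properties.
\begin{enumerate}
\item The weak equivalences are the equivalences of Definition \ref{equiv}.
\item The cofibrations and acyclic fibrations are those of Definition \ref{af}.
\item A map $F\co\bbX\to\bbY$ is a fibration if and only if, for every $S$ and every $S$-shell $b$ in $\bbX$, the map $\bbX(b)\to\bbY(Fb)$ has the right lifting property with respect to $\{0\}\to\bbJ_{\un\setminus S}$.
\item Every object is fibrant.
\end{enumerate}
\end{thm}

\begin{proof}
Condition (P) is Theorem \ref{pushout}, so Theorem \ref{criterion} applies. By Lemma \ref{susp} we may take $\Sigma^S\bbJ_{\un\setminus S}$ as the cylinder of $\square^S$ relative to $\partial\square^S$. Two objects of an $M$-fold category are equivalent exactly when they are the images of $0$ and $1$ under a map from $\bbJ_M$, because $\bbJ_M$ maps to every contractible $\bbK$ with prescribed values on $0$ and $1$. So two fillers of $b$ are homotopic relative to the boundary exactly when they are equivalent in $\bbX(b)$.

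The map $\nabla$ is an epimorphism, so its relative cylinder may be taken to be trivial. Lifting up to homotopy against $\nabla$ is therefore faithfulness. This identifies $\mathcal W$ and $\cJ$, and gives (i) and (iii).
\end{proof}

We call this the \emph{canonical model structure}. It is invariant under permutations of the directions.

\begin{cor}\label{minimal}
\begin{enumerate}
\item The equivalences are exactly the composites $pj$ in which $p$ is an acyclic fibration and $j$ is a section of an acyclic fibration.
\item Two $n$-fold categories are weakly equivalent if and only if they are joined by a span of acyclic fibrations.
\item In any model structure on $\nFold$ with the acyclic fibrations of Definition \ref{af}, every equivalence is a weak equivalence. If all objects are fibrant, that model structure is the canonical one.
\end{enumerate}
\end{cor}

\begin{proof}
For (i), factor an equivalence as a relative $\cJ$-cell complex followed by a fibration, and use Theorem \ref{criterion}. Part (ii) follows, since spans of acyclic fibrations compose by pullback. The first claim of (iii) also follows from (i). For the second, any weak equivalence between fibrant objects has the form in (i), by Brown's factorization lemma \cite{KBrown}.
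\end{proof}

By (i), a functor from $\nFold$ to a model category that preserves acyclic fibrations also preserves weak equivalences. We will use this without comment.

\begin{prop}
The canonical model structure is the categorical structure for $n=1$ and the gregarious structure for $n=2$.
\end{prop}

\begin{proof}
In both cases the acyclic fibrations agree. All objects are fibrant in the categorical structure. By \cite[Theorem A]{MSV2}, the gregarious structure has the smallest class of weak equivalences among the model structures with these acyclic fibrations. Now apply Corollary \ref{minimal}(iii).
\end{proof}

\section{Quintets and the Cubical Nerve}\label{sec:nerve}

We turn to the relationship with $n$-categories, which we regard as $\omega$-categories with only identities above dimension $n$. Write $\bfO_k$ for the free $k$-cell, $\bfI=\bfO_1$, and $\otimes$ for the biclosed Gray tensor product on $\oCat$ \cite{ABS}, \cite{AM}. Let $\bfI^S$ be the tensor product of copies of $\bfI$ indexed by $S$, in \emph{decreasing} order. It is obtained from its boundary $\partial\bfI^S$ by attaching a single cell of dimension $|S|$.

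\begin{defn}
The \emph{cubical nerve} of an $\omega$-category $\bfC$ is the $n$-fold category
\[
(N_n\bfC)_S=\oCat(\bfI^S,\bfC),
\]
with operations induced by the cocategory structure of $\bfI$. We write $c_n$ for the left adjoint of $N_n$. It takes values in $\nCat$.
\end{defn}

This is the nerve of \cite{ABS}, with the directions numbered in the opposite order and the extra structure forgotten. For $n=2$ it is Ehresmann's double category $\bbQ\bfC$ of quintets, with direction $1$ horizontal. A square of $\bbQ\bfC$ with top $f$, bottom $g$, left side $u$, and right side $v$ is a 2-cell $fv\Rightarrow ug$.

An $n$-fold category is \emph{globular} if every cell whose type contains $i+1$ but not $i$ is an identity in direction $i+1$. The usual embedding $\bbH\co\nCat\to\nFold$ identifies $n$-categories with globular $n$-fold categories. It has a right adjoint $G$. The $k$-cells of $G\bbX$ are the cells $x$ of type $\underline k$ such that $\partial_a^\pm x$ is an identity in direction $b$ whenever $a<b\le k$. The $k$-cells with a given source and target are the fillers of a shell, so $G$ preserves acyclic fibrations. By \cite[Section 3]{ABS}, there is a natural isomorphism $GN_n\bfC\cong\bfC$ for $n$-categories $\bfC$.

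For the rest of this section $n$ is finite. Let $\bfH$ denote the horizontal 2-category of a double category.

\begin{defn}
For $1\le i<n$, regard an $n$-fold category $\bbX$ as an $(n-2)$-fold category object in double categories, with $i$ horizontal and $i+1$ vertical. Applying the limit-preserving functor $\bbQ\bfH$ gives an $n$-fold category $\pi_i\bbX$. Put $\Pi=\pi_1\pi_2\cdots\pi_{n-1}$.

We say that $\bbX$ \emph{has connections in directions $i,i+1$} if, so regarded, it is isomorphic to the image under $\bbQ$ of an $(n-2)$-fold category object in 2-categories.
\end{defn}

The terminology comes from \cite{BM}. If $\bbX$ has connections in directions $i,i+1$, then $\bfH\bbQ\cong1$ gives $\pi_i\bbX\cong\bbX$.

\begin{examp}\label{nerveconn}
Let $\bfD$ be an $\omega$-category, and let $R$ be a finite set of directions, divided into an upper part $R''$ and a lower part $R'$. Since $\otimes$ is biclosed, there is an $\omega$-category $\bfD_R$ with
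\[
\oCat(\bfK,\bfD_R)\cong\oCat(\bfI^{R''}\otimes\bfK\otimes\bfI^{R'},\bfD).
\]
Suppose $R$ avoids $i$ and $i+1$, and divide it at that gap. The cells of $N_n\bfD$ of types $R\cup T$, with $T\subseteq\{i,i+1\}$, form the double category $\bbQ\bfD_R$, compatibly with the operations in the other directions. So $N_n\bfD$ has connections in all adjacent directions, and we obtain natural isomorphisms $\pi_iN_n\cong N_n$ and $\Pi N_n\cong N_n$.
\end{examp}

A cell $y$ of $\pi_i\bbX$ of type $S$ has a \emph{principal cell} $\psi_iy$ in $\bbX$, as follows.
\begin{itemize}
\item If $i+1\notin S$, then $y$ is a cell of $\bbX$ of type $S$, and $\psi_iy$ is that cell.
\item If $i+1\in S$ and $i\notin S$, then $y$ is a cell of $\bbX$ of type $(S\setminus\{i+1\})\cup\{i\}$, and $\psi_iy$ is that cell.
\item If $i,i+1\in S$, then $y$ is a quintet, and $\psi_iy\in\bbX_S$ is its 2-cell.
\end{itemize}
By iteration, cells of any composite of the $\pi_i$ applied to $\bbX$ have principal cells in $\bbX$. For $\Pi$ the principal cell is $\psi_{n-1}\cdots\psi_1y$. Its type is obtained from $S$ by lowering by one all elements above the least positive integer missing from $S$.

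\begin{lem}\label{principal}
Each shell $b$ in $\pi_i\bbX$ determines, naturally in $\bbX$, a shell in $\bbX$ whose fillers correspond to those of $b$ under $\psi_i$. In particular, $\pi_i$ preserves acyclic fibrations.
\end{lem}

\begin{proof}
Only the case $i,i+1\in S$ needs an argument. The shell prescribes the four sides $f,g,u,v$ of a quintet, and the faces of its 2-cell in the directions other than $i,i+1$. The faces of the 2-cell in direction $i+1$ must be $f\circ_iv$ and $u\circ_ig$, and those in direction $i$ must be identities on the corners. Any cell with these faces completes the quintet.
\end{proof}

\begin{prop}\label{folding}
There is a natural isomorphism $\Pi^{2n}\bbX\cong N_nG\bbX$. On cubical nerves of $n$-categories it is the isomorphism given by Example \ref{nerveconn}.
\end{prop}

\begin{proof}
We claim that the principal cell of every cell of $\Pi^{2n}\bbX$ is a cell of $G\bbX$. Call an application of $\psi_{n-1}\cdots\psi_1$ a \emph{round}. After $n$ rounds the type is $\underline k$ for some $k$. From then on the type is fixed, and $\psi_i$ does nothing for $i\ge k$.

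Say that a cell $y$ of type $\underline k$ has \emph{property $(a,b)$}, where $a<b\le k$, if both $\partial_a^\pm y$ are identities in direction $b$. For $i<k$ we have the following rules.
\begin{enumerate}
\item The cell $\psi_iy$ has $(i,i+1)$.
\item If $y$ has $(a,b)$ and $a,b\notin\{i,i+1\}$, then so does $\psi_iy$.
\item If $y$ has both $(i,b)$ and $(i+1,b)$, then so does $\psi_iy$.
\item If $y$ has $(a,i)$, then $\psi_iy$ has $(a,i+1)$. If $y$ has both $(a,i)$ and $(a,i+1)$, then so does $\psi_iy$.
\end{enumerate}
Rules (i) and (iii) follow from the description of the faces in Lemma \ref{principal}. Rules (ii) and (iv) hold because $\psi_i$ commutes with the operations in the other directions, and the 2-cell of an identity quintet is an identity.

Suppose $y$ has $(a,b)$ for all $a<b$ with $b>r$, where $r\le k$. By (ii) and (iii), $\psi_1,\dots,\psi_{r-1}$ preserve this. By (i) and (iv), $\psi_i\cdots\psi_1y$ has $(a,i+1)$ for all $a\le i$. So $\psi_{r-1}\cdots\psi_1y$ has $(a,b)$ for all $a<b$ with $b\ge r$. By (i)--(iv), the remaining $\psi_i$ preserve this. Each round thus lowers $r$ by one, starting from $r=k$, and the claim follows.

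By Lemma \ref{principal} and induction on the dimension of cells, the inclusion $\Pi^{2n}\bbH G\bbX\to\Pi^{2n}\bbX$ is therefore an isomorphism. Applying this to $\bbX$ and to $N_nG\bbX$ gives
\[
\Pi^{2n}\bbX\cong\Pi^{2n}\bbH G\bbX\cong\Pi^{2n}N_nG\bbX\cong N_nG\bbX.
\]
If $\bbX$ is a cubical nerve, the first two isomorphisms cancel.
\end{proof}

To compare $\bbX$ with $\Pi\bbX$, we place both inside one $(n+1)$-fold category. For an $(n+1)$-fold category $\bbZ$, let $d_k\bbZ$ be its restriction to the directions other than $k$, renumbered in order. Thus $d_kN_{n+1}=N_n$ for every $k$. Let $\bbX^\circ$ be the extension of $\bbX$ with only identities in direction $n+1$, and put
\[
\bbX^+=\pi_1\pi_2\cdots\pi_n\bbX^\circ.
\]

\begin{prop}\label{plus}
\begin{enumerate}
\item We have $d_1\bbX^+=\bbX$ and $d_{n+1}\bbX^+=\Pi\bbX$.
\item If $p$ is an acyclic fibration, then so are $p^+$ and all $d_kp^+$.
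\item For $n$-categories $\bfD$ there is a natural isomorphism $(N_n\bfD)^+\cong N_{n+1}\bfD$. Under $d_1$ it becomes the identity, and under $d_{n+1}$ it becomes the isomorphism $\Pi N_n\bfD\cong N_n\bfD$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (i) follows from the identities $d_i\pi_i=d_{i+1}\pi_i=d_{i+1}$, and $d_{n+1}\pi_i=\pi_id_{n+1}$ for $i<n$.

By Lemma \ref{principal}, a filling problem in $\bbX^+$ below the top dimension is naturally a filling problem of the same dimension in $\bbX$. A top filling problem in $\bbX^+$ is naturally a top filling problem in $\bbX^\circ$. The latter is a pair of parallel top cells of $\bbX$; it has one solution if they are equal and none otherwise. This proves (ii).

For (iii), apply $\pi_1\cdots\pi_n$ to the inclusion $(N_n\bfD)^\circ\to N_{n+1}\bfD$. A top shell of the source is a pair of parallel $n$-cubes. Its fillers in the target are the $(n+1)$-cells of $\bfD$ between the $n$-cells of these cubes. Again there is one if the cubes are equal and none otherwise. So the resulting map is bijective on the fillers of every shell, and is an isomorphism by induction on dimension. Compose it with the isomorphisms $\pi_iN_{n+1}\cong N_{n+1}$. The $i$th of these becomes the identity under $d_i$ and $d_{i+1}$, so the identities used for (i) give the last assertion.
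\end{proof}

\section{Comparison with the Folk Model Structure}\label{sec:folk}

We now prove that $N_n$ is right Quillen and homotopically fully faithful. In both proofs, Proposition \ref{plus} supplies a lax transformation. We show that it is reversible on each cube, and conclude that it is a homotopy.

\subsection{The Folk Model Structure}

The \emph{reversible} cells of an $\omega$-category form the largest set of cells of positive dimension with the following property: each member $u\co x\to y$ admits members $\bar u\co y\to x$, $u\bar u\to1_x$, and $\bar uu\to1_y$. An $\omega$-functor $F$ is a \emph{folk weak equivalence} if, for every $k\ge0$ and every map $b$ from $\partial\bfO_k$ to its source, each $k$-cell with boundary $Fb$ is joined by a reversible cell to the image of a $k$-cell with boundary $b$. We use the following results.

\begin{thm}[\cite{LMW}, \cite{AL}]\label{folk}
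\begin{enumerate}
\item There is a model structure on $\oCat$ with these weak equivalences and generating cofibrations $\partial\bfO_k\to\bfO_k$. Every object is fibrant. The inclusion $\nCat\to\oCat$ creates the weak equivalences and fibrations of a model structure on $\nCat$.
\item Reversible cells are closed under composition. Parallel $k$-cells that are homotopic relative to $\partial\bfO_k$ are joined by a reversible cell.
\item Every $\bfC$ has a path object $\Gamma_{\mathrm{rev}}\bfC$, whose two projections to $\bfC$ are acyclic fibrations. Maps $\bfK\to\Gamma_{\mathrm{rev}}\bfC$ are the oplax transformations $\bfI\otimes\bfK\to\bfC$ all of whose components are reversible.
\item The Gray tensor product makes $\oCat$ a monoidal model category. The pushout product of the generating cofibrations of dimensions $k$ and $l$ attaches a single cell of dimension $k+l$.
\end{enumerate}
\end{thm}

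Fix a relative cell complex $\bfI\to\bfE$ such that $\bfE\to1$ is an acyclic fibration. If $\bfK\to1$ is an acyclic fibration, then all cells of $\bfK$ of positive dimension are reversible. This applies in particular to $\bfE$.

\begin{lem}\label{reversible}
Let $q\co\bfC\to\bfC'$ be a folk fibration and $x\co\bfI\to\bfC$ a reversible 1-cell. Every extension of $qx$ to $\bfE$ lifts to an extension of $x$.
\end{lem}

\begin{proof}
First, $x\co a\to a'$ has some extension to $\bfE$. Indeed, the fiber over $a$ of the first projection of $\Gamma_{\mathrm{rev}}\bfC$ maps to $1$ by an acyclic fibration. The commutative square with sides $1_a,1_a,x,x$ is a 1-cell of this fiber, so it extends to $\bfE$. Now apply the second projection.

Next let $\bfP=\bfE\amalg_\bfI\bfE$. By Theorem \ref{folk}(iv), the transformation $\bfI\otimes\bfI\to\bfI$ from the identity to the constant map at the target extends to a transformation $\bfI\otimes\bfE\to\bfE$ from the identity to a constant map. Two copies of it glue to such a transformation on $\bfP$. All cells of $\bfP$ of positive dimension are composites of reversible cells, and so are reversible. By Theorem \ref{folk}(iii), $\bfP\to1$ is a weak equivalence, hence an acyclic fibration.

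The two inclusions $\bfE\to\bfP$ are therefore homotopic relative to $\bfI$, and so are any two extensions of a 1-cell to $\bfE$. Choose an extension $e$ of $x$, and lift along $q$ a homotopy relative to $\bfI$ from $qe$ to the given extension.
\end{proof}

\subsection{Homotopies into Cubical Nerves}

Let $n$ be finite, $\bfD$ an $n$-category, and $\bbY=N_n\bfD$. For an $\omega$-category $\bfK$ we define $n$-fold categories $\bbY^{\bfK,k}$ for $0\le k\le n$. For $k=0$, put
\[
(\bbY^{\bfK,0})_S=\oCat(\bfI^S\otimes\bfK,\bfD).
\]
For $k\ge1$, replace the factor $\bfI$ in direction $k$ in the definition of $N_n\bfD$ by the suspension $\Sigma\bfK$. This $\omega$-category has two objects $0,1$, with $\bfK$ as the hom from $0$ to $1$. It is a cocategory by means of the diagonal of $\bfK$.

In all cases $\bbY^{1,k}=\bbY$. For $\bfK=\bfI$ or $\bfE$, the two ends of $\bfI$ give maps $\ev_0,\ev_1\co\bbY^{\bfK,k}\to\bbY$ with a common section. If $k=0$ or $k\in S$, then a cell of $\bbY^{\bfI,k}$ of type $S$ is a 1-cell or a 2-cell, respectively, of $\bfD_R$. Here $R=S\setminus k$ is divided at $k$. We call the cell \emph{reversible} if this 1-cell or 2-cell is reversible. All cells of other types count as reversible.

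\begin{prop}\label{assemble}
The map $\ev_0\co\bbY^{\bfE,k}\to\bbY$ is an acyclic fibration. If $\bbB$ is cofibrant and $h\co\bbB\to\bbY^{\bfI,k}$ takes every cell to a reversible cell, then $h$ lifts to $\bbY^{\bfE,k}$. In this case $\ev_0h=\ev_1h$ in the homotopy category.
\end{prop}

\begin{proof}
If $k\ge1$ and $k\notin S$, then all the maps concerned are bijective on cells and shells of type $S$. Otherwise, put $R=S\setminus k$. Let $q\co\bfD_R\to\bfD_{\partial R}$ be the restriction to the limit over the proper faces of the $R$-cube. It is a folk fibration by Theorem \ref{folk}(iv). If $k=0$, an $S$-shell in $\bbY^{\bfK,k}$ is a map $\bfK\to\bfD_{\partial R}$, and its fillers are the lifts along $q$. If $k\in S$, the same holds with $q$ replaced by the induced map of homs $\bfD_R(a,b)\to\bfD_{\partial R}(qa,qb)$, where $a,b$ are the faces of the shell in direction $k$. This map is also a fibration, since $\Sigma$ preserves acyclic cofibrations.

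Since $\{0\}\to\bfE$ is an acyclic cofibration, $\ev_0$ is full. Two parallel top cells with the same image under $\ev_0$ are two extensions of a map into $\bfD$ along an acyclic cofibration of $\omega$-categories. By Theorem \ref{folk}(iv), this cofibration attaches only cells of dimension at least $n$. The extensions are homotopic relative to its domain, so their values on each $n$-cell are joined by an $(n+1)$-cell. As $\bfD$ is an $n$-category, they are equal. Hence $\ev_0$ is faithful.

To lift $h$, we may assume that $\bbB$ is an $\cI$-cell complex and proceed cell by cell. For $\partial\square^S\to\square^S$ use Lemma \ref{reversible} with the fibration above. For $\nabla$ use the faithfulness of $\ev_0$. Finally, $\ev_0$ and $\ev_1$ on $\bbY^{\bfE,k}$ have a common section which is a weak equivalence, so they agree in the homotopy category.
\end{proof}

The case $n=\omega$ will be reduced to the finite case as follows.

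\begin{lem}\label{omega}
Let $p\co\bbB\to\bbZ$ be an acyclic fibration of $\omega$-fold categories with $\bbB$ cofibrant. For finite $n$, let $\bbB_{(n)}$ be the quotient of $\bbB|_{\un}$ that identifies parallel top cells with the same image under $p$.
\begin{enumerate}
\item Both $\bbB|_{\un}$ and $\bbB_{(n)}$ are cofibrant, and $\bbB_{(n)}\to\bbZ|_{\un}$ is an acyclic fibration.
\item Suppose given a sequence of $\omega$-categories $\bfC_n$ and compatible maps $c_n(\bbB|_{\un})\to\bfC_n$, each factoring through a weak equivalence $c_n\bbB_{(n)}\to\bfC_n$. Then the induced map $c_\omega\bbB\to\operatorname{colim}\bfC_n$ is a weak equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
Restriction preserves colimits and takes each member of $\cI$ to a generating cofibration or an isomorphism. The map $\bbB|_{\un}\to\bbB_{(n)}$ is a pushout of copies of $\nabla$. This gives (i). It also shows that $c_n(\bbB|_{\un})\to c_n\bbB_{(n)}$ is bijective on cells of dimension less than $n$.

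By adjunction, $c_\omega\bbB=\operatorname{colim}c_n(\bbB|_{\un})$. A problem of dimension $k$ in the definition of a folk weak equivalence therefore comes from some stage $n>k$, and it has a solution at that stage.
\end{proof}

\subsection{The Quillen Adjunction}

\begin{prop}\label{quillen}
For $1\le n\le\omega$, the adjunction $c_n\dashv N_n$ between $\nFold$ and $\nCat$ is a Quillen adjunction.
\end{prop}

\begin{proof}
The fillers of a shell in $N_n\bfC$ are the cells of $\bfC$ with a certain boundary. So $N_n$ preserves acyclic fibrations and $c_n$ preserves cofibrations. In view of the form of $\cJ$, it suffices to show that $c_nr$ is a weak equivalence for every acyclic fibration $r\co\bbB\to\bbA$ between cofibrant objects. By Lemma \ref{omega}, with $\bfC_n=c_n(\bbA|_{\un})$, we may assume that $n$ is finite.

Choose a section $j$ of $r$. Put $\bfD=c_n\bbB$ and $\bbY=N_n\bfD$, and let $\eta\co\bbB\to\bbY$ be the unit. Let $\bbW\subseteq(\bbB^+)^{[1]}$ consist of the cells whose image in $\bbA^+$ is an identity in direction $1$. Since $r^+$ is an acyclic fibration, so is
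\[
(\partial_1^-,\partial_1^+)\co\bbW\longrightarrow\bbB\times_\bbA\bbB.
\]
Hence $(1,jr)$ lifts to $H\co\bbB\to\bbW$. Composing with $\eta^+$ and using Proposition \ref{plus}(iii), we obtain $h\co\bbB\to\bbY^{\bfI,0}$ with ends $\eta$ and $\eta jr$.

We claim that $h(x)$ is reversible for each cell $x$, say of type $S$. Let $\bbB^{+m}$ be the $m$-fold iterate of $(-)^+$ on $\bbB$, so that $d_1\bbB^{+(m+1)}=\bbB^{+m}$. Define an $\omega$-fold category $\bbK$ as follows. For $T\subseteq\underline m$, its cells of type $T$ are the cells of $\bbB^{+m}$ of type $(m+1-T)\cup(m+S)$ that lie over the iterated identity on $r(x)$. This does not depend on $m$. Each $r^{+m}$ is an acyclic fibration, and so lifts against inclusions of unions of faces. Hence $\bbK$ is contractible.

The maps $\eta^{+m}$ send $\bbK$ to the cubical nerve of $\bfD_S$ formed with the tensor factors in increasing order. This is $N_\omega(\bfD_S^{\mathrm{co}})$, because the duality $(-)^{\mathrm{co}}$ which reverses even-dimensional cells also reverses the order of tensor products \cite[Appendix A]{AM}. Applying $G$ gives an $\omega$-functor $G\bbK\to\bfD_S^{\mathrm{co}}$ that takes the 1-cell $H(x)$ to $h(x)$. Since $G\bbK\to1$ is an acyclic fibration, the claim follows.

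By Proposition \ref{assemble}, $h$ lifts to $\bbY^{\bfE,0}$. This is the cubical nerve of the internal hom from $\bfE$ to $\bfD$, which is a path object for $\bfD$ by Theorem \ref{folk}(iv). So $c_n(jr)$ is homotopic to the identity. Since $rj=1$, the map $c_nr$ is a weak equivalence.
\end{proof}

\subsection{Full Faithfulness and the Essential Image}

Let $n$ be finite and let $\bfC,\bfD$ be $n$-categories. A span
\[
N_n\bfC\xleftarrow{\ p\ }\bbA\xrightarrow{\ f\ }N_n\bfD
\]
with $p$ an acyclic fibration defines a morphism $[p,f]=fp^{-1}$ in the homotopy category. Every morphism from $N_n\bfC$ to $N_n\bfD$ has this form. Using $\Pi N_n\cong N_n$, we may apply $\Pi$ to obtain another such span.

\begin{prop}\label{spans}
We have $[\Pi p,\Pi f]=[p,f]$.
\end{prop}

\begin{proof}
Put $\bbZ=\bbA^+$. Proposition \ref{plus} gives maps $p^+\co\bbZ\to N_{n+1}\bfC$ and $f^+\co\bbZ\to N_{n+1}\bfD$, and morphisms $\phi_k=[d_kp^+,d_kf^+]$ with $\phi_1=[p,f]$ and $\phi_{n+1}=[\Pi p,\Pi f]$. We show that $\phi_k=\phi_{k+1}$ for $1\le k\le n$.

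Draw direction $k$ horizontally and $k+1$ vertically. Define an $n$-fold category $\Gamma_k\bbZ$ by merging these two directions into one. A morphism $a\to b$ in the merged direction is a square $\gamma$ whose top and left sides go from $a$ to $b$, and whose bottom and right sides are identities on $b$. If $\delta\co b\to b'$ has top $h'$ and left side $v'$, then the composite of $\gamma$ and $\delta$ is the composite of the array
\[
\begin{bmatrix}\gamma&e_{k+1}h'\\ e_kv'&\delta\end{bmatrix}.
\]
The other directions are unchanged. Taking top and left sides defines maps from $\Gamma_k\bbZ$ to $d_{k+1}\bbZ$ and $d_k\bbZ$. In a double category of quintets, such squares are 2-cells under horizontal composition. So $\Gamma_kN_{n+1}\bfD=(N_n\bfD)^{\bfI,k}$, and the two maps become $\ev_0$ and $\ev_1$.

The map $\Gamma_kp^+$ is an acyclic fibration. Indeed, one lifts a square by first lifting its top and left sides, and for a top cell all three lifts are unique by Proposition \ref{plus}(ii). Let $\bbW\to N_n\bfC$ be the pullback of $\Gamma_kp^+$ along the map $N_n\bfC\to(N_n\bfC)^{\bfI,k}$ given by identity 2-cells. Then $\bbW$ maps over $N_n\bfC$ to both $d_k\bbZ$ and $d_{k+1}\bbZ$. By Proposition \ref{assemble}, applied to a cofibrant replacement of $\bbW$, it suffices to show that $\bbW\to(N_n\bfD)^{\bfI,k}$ takes every cell to a reversible cell.

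Let $\gamma$ be a cell of $\bbW$ whose type in $\bbZ$ is $R\cup\{k,k+1\}$, with top $h$ and left side $v$. Both sides lie over the same 1-cell of $\bfC_R$, and $\gamma$ lies over its identity 2-cell. Since $p^+$ is an acyclic fibration, there is a square $\gamma'$ over the same identity 2-cell with bottom $h$, right side $v$, and identities as top and left sides. Consider the pairs
\[
(\gamma'\circ_k\gamma,\ e_{k+1}h)\qquad\text{and}\qquad(\gamma'\circ_{k+1}\gamma,\ e_kv).
\]
The two cells in each pair have the same four sides and the same image under $p^+$. They are therefore homotopic relative to the union of these sides.

Now apply $f^+$. The functors $c_{n+1}$ and $\bfI^{R''}\otimes(-)\otimes\bfI^{R'}$ are left Quillen, and the inclusion of $(n+1)$-categories into $\oCat$ preserves weak equivalences. So each pair gives two maps $\bfI\otimes\bfI\to\bfD_R$ that are homotopic relative to the boundary. Let $\alpha$ and $\alpha'$ be the 2-cells of $\bfD_R$ given by $\gamma$ and $\gamma'$. By Theorem \ref{folk}(ii), both vertical composites of $\alpha$ and $\alpha'$ are joined to identities by reversible 3-cells. Hence $\alpha$ is reversible.
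\end{proof}

\begin{thm}\label{ff}
For $1\le n\le\omega$, the cubical nerve $N_n\co\nCat\to\nFold$ is a right Quillen functor from the folk to the canonical model structure, and its derived counit is a weak equivalence. It is therefore fully faithful on homotopy categories and induces weak equivalences of derived mapping spaces.
\end{thm}

\begin{proof}
The first assertion is Proposition \ref{quillen}. Let $n$ be finite. Since $G$ preserves weak equivalences and $GN_n\cong1$, the functor $N_n$ is faithful on homotopy categories. It is full because, by Propositions \ref{spans} and \ref{folding},
\[
[p,f]=[\Pi^{2n}p,\Pi^{2n}f]=N_n\big(Gf\circ(Gp)^{-1}\big).
\]
A right adjoint is fully faithful exactly when its counit is invertible, so the derived counit is a weak equivalence.

For $n=\omega$, let $\bbB\to N_\omega\bfC$ be an acyclic fibration with $\bbB$ cofibrant. Let $\bfC_n\subseteq\bfC$ be the $n$-category formed by the cells of dimension at most $n$. Then $(N_\omega\bfC)|_{\un}=N_n\bfC_n$. By the finite case, each $c_n\bbB_{(n)}\to\bfC_n$ is a weak equivalence. By Lemma \ref{omega}, so is $c_\omega\bbB\to\bfC$.
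\end{proof}

In the next theorem, no compatibility is required between the connections for different values of $i$.

\begin{thm}\label{image}
Let $n$ be finite. The following conditions on an $n$-fold category $\bbX$ are equivalent.
\begin{enumerate}
\item $\bbX$ is weakly equivalent to the cubical nerve of an $n$-category.
\item For each $i<n$, $\bbX$ is weakly equivalent to an $n$-fold category with connections in directions $i,i+1$.
\item $\bbX$ is weakly equivalent to $N_nG\bbX$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (iii) implies (i), and (i) implies (ii) by Example \ref{nerveconn}. Each $\pi_i$ preserves weak equivalences by Lemma \ref{principal}. So (ii) implies that $\bbX$ is weakly equivalent to $\pi_i\bbX$ for every $i$, and hence to $\Pi^{2n}\bbX\cong N_nG\bbX$.
\end{proof}

\section{Appendix: Acyclic Fibrations and Pushouts}\label{sec:appendix}

Here we verify condition (P) for $n$-fold categories. Fullness and faithfulness of the retraction are proved separately, each by means of a functor of the following kind.

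\begin{defn}
A \emph{path functor} is an endofunctor $F$ of $\nFold$ that preserves finite limits, with natural maps $\kappa\co\bbX\to F\bbX$ and $s,t\co F\bbX\to\bbX$ satisfying $s\kappa=t\kappa=1$, such that for every acyclic fibration $\bbB\to\bbA$ the map
\[
(s,t)\co F_\bbA\bbB:=F\bbB\times_{F\bbA}\bbA\longrightarrow\bbB\times_\bbA\bbB
\]
is an acyclic fibration.
\end{defn}

The first path functor records what is needed to frame a cube on all sides.

\begin{defn}
Let $f,g\co\bbA\to\bbX$ be maps of $n$-fold categories, $n\le\omega$. A \emph{collar} from $f$ to $g$ consists of a map of $(\un\setminus T)$-fold categories
\[
h^\epsilon\co\bbA|_{\un\setminus T}\longrightarrow\bbX^{[T]}
\]
for each finite $T\subseteq\un$ and each $\epsilon\co T\to\{-,+\}$. We require $h^\emptyset=g$ and, for each $j\in T$ and each cell $a$ with type disjoint from $T$,
\begin{equation}\label{collar}
\partial_j^{\epsilon(j)}h^\epsilon(a)=e_{T\setminus j}f(a),\qquad
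\partial_j^{-\epsilon(j)}h^\epsilon(a)=h^{\epsilon|_{T\setminus j}}(a).
\end{equation}
We call these the \emph{outer} and \emph{inner} faces. The \emph{constant collar} on $f$ is given by $h^\epsilon=e_Tf$.
\end{defn}

Restriction functors have right adjoints, and the conditions (\ref{collar}) are equations between maps out of restrictions of $\bbA$. So triples $(f,g,h)$ are represented by maps from $\bbA$ to an $n$-fold category $P\bbX$. The functor $P$ preserves limits. The maps $s$, $t$, and $\kappa$ are given by $f$, $g$, and the constant collar.

\begin{prop}\label{P}
The functor $P$ is a path functor. For a shell $\beta$ in $P\bbX$ and a filler $y$ of $t\beta$, there is a filler $\tau(\beta,y)$ of $s\beta$, natural in $\bbX$, such that $\tau(\kappa b,y)=y$.
\end{prop}

\begin{proof}
Let $r\co\bbB\to\bbA$ be an acyclic fibration. Suppose given $f,g\co\square^S\to\bbB$ with $rf=rg$, and a collar on $\partial\square^S$ from $f$ to $g$ that lies over the constant collar. We must extend it to such a collar on $\square^S$.

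If $T$ meets $S$, then $\square^S$ and $\partial\square^S$ have the same restriction to $\un\setminus T$, and there is nothing to choose. If $T$ is nonempty and disjoint from $S$, we must choose the single cell $h^\epsilon(\xi)$, of type $S\cup T$, over $e_Trf(\xi)$. We do so by induction on $|T|$. The faces of this cell in the directions of $S$ are prescribed by the given collar, and those in the directions of $T$ by (\ref{collar}).

These faces form a shell. Indeed, for distinct $j,l\in T$, two inner faces meet in $h^{\epsilon|_{T\setminus\{j,l\}}}(\xi)$, and any other pair meets in $e_{T\setminus\{j,l\}}f(\xi)$. The remaining matching conditions say that we have a collar on $\partial\square^S$. The shell lies over the boundary of $e_Trf(\xi)$, so fullness of $r$ provides the cell. Thus $(s,t)$ is full. If $S=\un$ is finite, there are no choices at all, so $(s,t)$ is faithful.

Now let $\beta$ be an $S$-shell in $P\bbX$, that is, a collar $h$ from $f$ to $g$ on $\partial\square^S$. Let $y$ fill $g$. We form a grid of cells $z_\delta$ of type $S$, indexed by $\delta\in\{-,0,+\}^S$. Put $z_0=y$. For $\delta\ne0$, let $\epsilon$ be the restriction of $\delta$ to its support, and put
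\[
z_\delta=h^\epsilon(\partial_\epsilon\xi).
\]
Suppose $\delta(j)=0$, and let $\delta'$ be obtained by changing this entry to a sign $\nu$. Then
\[
\partial_j^\nu z_\delta=h^\epsilon(\partial_j^\nu\partial_\epsilon\xi)=\partial_j^{-\nu}z_{\delta'}
\]
by the equation for inner faces. So the grid is composable, and we let $\tau(\beta,y)$ be its composite.

By the equation for outer faces, $\partial_j^\nu\tau(\beta,y)$ is the composite of the grid that has $f(\partial_j^\nu\xi)$ at its center and the identities on the faces of this cell around it. This composite is $f(\partial_j^\nu\xi)$, so $\tau(\beta,y)$ fills $f$. For a constant collar, the same observation gives $\tau(\beta,y)=y$. Naturality is clear.
\end{proof}

A collar imposes no relation between the values of $f$ and $g$ on top cells. The second path functor does.

\begin{prop}\label{L}
For finite $n$ there is a path functor $L$ on $\nFold$ such that $t\co L\bbX\to\bbX$ is faithful for every $\bbX$.
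\end{prop}

\begin{proof}
We construct $L$ by induction on $n$, together with a natural composition that makes $L\bbX\rightrightarrows\bbX$ an internal category with source $s$, target $t$, and identities $\kappa$. For $n=0$ the acyclic fibrations are the bijections, and we take the identity functor.

\emph{Construction.} Let $L'$ be the functor for $n-1$. Regard $\bbX$ as an internal category $\bbX_1\rightrightarrows\bbX_0$ in $(n-1)$-fold categories, using direction $1$, and write its composition by juxtaposition. Since $L'$ preserves finite limits and its composition is natural, $\bbX_0,\bbX_1,L'\bbX_0,L'\bbX_1$ form an internal double category. Its horizontal 2-category has objects $\bbX_0$, 1-cells $\bbX_1$, and 2-cells
\[
L'\bbX_1\times_{L'(\bbX_0\times\bbX_0)}(\bbX_0\times\bbX_0).
\]

In any 2-category, define a \emph{path} $a\to a'$ to be a triple $U=(u,\bar u,\eta)$ with $u\co a\to a'$, $\bar u\co a'\to a$, and $\eta\co1_a\Rightarrow u\bar u$. The composite of $U$ and a path $(v,\bar v,\zeta)$ consists of $uv$, $\bar v\bar u$, and the 2-cell $\eta$ followed by $u\zeta\bar u$. This composition is strictly associative and unital. We obtain a double category whose horizontal morphisms are the 1-cells and whose vertical morphisms are the paths. A square with top $f$, bottom $g$, and sides $U=(u,\bar u,\eta)$ and $V=(v,\bar v,\zeta)$ is a 2-cell $\gamma\co fv\Rightarrow ug$. Squares compose as quintets do.

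This construction uses only finite limits, so it applies to our internal 2-category. Let $(L\bbX)_0$ be the resulting object of paths and $(L\bbX)_1$ the object of squares $(f,g,U,V,\gamma)$. Horizontal composition makes $L\bbX$ an $n$-fold category. The maps $s$ and $t$ take a square to $f$ and $g$, and vertical composition gives the internal category structure. The functor $L$ preserves finite limits.

\emph{The lifting property.} By sorting shells according to whether their type contains $1$, one sees that a map $\bbB\to\bbA$ is an acyclic fibration exactly when $\bbB_0\to\bbA_0$ is full and
\[
q\co\bbB_1\longrightarrow\bbZ:=(\bbB_0\times\bbB_0)\times_{\bbA_0\times\bbA_0}\bbA_1
\]
is an acyclic fibration of $(n-1)$-fold categories. Assume this. By induction,
\[
q'\co L'_\bbZ\bbB_1\longrightarrow\bbB_1\times_\bbZ\bbB_1
\]
is an acyclic fibration. Its source consists of the 2-cells of $\bbB$ that lie over identity 2-cells of $\bbA$.

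A path in $L_\bbA\bbB$ with given ends is obtained by choosing $u$, $\bar u$, and $\eta$ in turn, each over an identity. So $(L_\bbA\bbB)_0\to\bbB_0\times_{\bbA_0}\bbB_0$ is a composite of pullbacks of $q$, $q$, and $q'$, and is therefore full. The map that takes a square of $L_\bbA\bbB$ to its boundary $(f,g,U,V)$ is the pullback of $q'$ along $(fv,ug)$. By the same criterion, $L_\bbA\bbB\to\bbB\times_\bbA\bbB$ is an acyclic fibration.

\emph{Faithfulness.} Two parallel top cells of $L\bbX$ with the same image under $t$ have the form $(f,g,U,V,\gamma)$ and $(f',g,U,V,\gamma')$. Here $f,f'$ are parallel top cells of $\bbX$, and $\gamma,\gamma'$ are parallel top cells of $L'\bbX_1$. Both $\gamma$ and $\gamma'$ have target $ug$, so they are equal by induction. Taking sources gives $fv=f'v$.

Next whisker the 2-cell $\zeta$ of $V$ to obtain
\[
f\zeta\co f\Rightarrow fv\bar v,\qquad f'\zeta\co f'\Rightarrow f'v\bar v.
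\]
These are parallel top cells of $L'\bbX_1$, because whiskering is a map of $(n-1)$-fold categories. They have the same target, so they are equal by induction. Taking sources gives $f=f'$.
\end{proof}

\begin{thm}\label{pushout}
Let $n\le\omega$. Let $i\co\bbA\to\bbB$ be a cofibration of $n$-fold categories and $r\co\bbB\to\bbA$ an acyclic fibration with $ri=1$. For every map $\bbA\to\bbX$, the induced retraction $r'\co\bbX'=\bbX\amalg_\bbA\bbB\to\bbX$ is an acyclic fibration.
\end{thm}

\begin{proof}
Let $i'\co\bbX\to\bbX'$ be the inclusion, and let $F$ be any path functor. Since $i$ is a cofibration, the map $(1,ir)\co\bbB\to\bbB\times_\bbA\bbB$ has a lift to $F_\bbA\bbB$ that extends $\kappa i$. This is a map $H\co\bbB\to F\bbB$ with
\[
Hi=\kappa i,\qquad sH=1,\qquad tH=ir,\qquad (Fr)H=\kappa r.
\]
The composite of $H$ with $F\bbB\to F\bbX'$ agrees on $\bbA$ with $\kappa i'$. Together they define $H'\co\bbX'\to F\bbX'$. Checking on $\bbX$ and $\bbB$ gives
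\begin{equation}\label{deformation}
sH'=1,\qquad tH'=i'r',\qquad (Fr')H'=\kappa r'.
\end{equation}

First take $F=P$. Let $b$ be a shell in $\bbX'$ and $y$ a filler of $r'b$. Then $i'y$ fills $tH'b$, so $x=\tau(H'b,i'y)$ fills $b$. By naturality, $r'x=\tau(\kappa r'b,y)=y$. Hence $r'$ is full.

If $n$ is finite, take also $F=L$. Let $x,x'$ be parallel top cells of $\bbX'$ with $r'x=r'x'$. Then $H'x$ and $H'x'$ are parallel and have the same image under $t$. They are equal by Proposition \ref{L}, and applying $s$ gives $x=x'$. Hence $r'$ is faithful.
\end{proof}

The same argument works in the presence of algebraic structure.

\begin{cor}\label{algebras}
Let $\mathcal V$ be a variety of finitary algebras and $n\le\omega$. The $n$-fold categories internal to $\mathcal V$ carry a cofibrantly generated model structure whose weak equivalences and fibrations are those of the underlying $n$-fold categories.
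\end{cor}

\begin{proof}
These objects are the $\mathcal V$-algebras in $\nFold$. They form a locally finitely presentable category, and the forgetful functor preserves filtered colimits. By Kan's transfer theorem \cite[Theorem 11.3.2]{Hirschhorn}, it suffices to show that relative cell complexes built from the free maps on members of $\cJ$ are equivalences. As in Theorem \ref{criterion}, it is enough to show that the retraction $r'\co\bbX'\to\bbX$ of a single such pushout is an acyclic fibration.

A path functor $F$ preserves finite products, so $F\bbX'$ is an algebra and $\kappa,s,t$ are homomorphisms. The map $H$ of the preceding proof therefore induces a homomorphism $H'\co\bbX'\to F\bbX'$ satisfying (\ref{deformation}). The rest of that proof uses only these equations.
\end{proof}

\end{document}
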